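\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ff}{\varphi}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bstar}{\mathbin{\framebox[9pt]{$\star$}}}
\newcommand{\hd}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.}\ }
\newcommand{\QED}{\ {\bf QED}\par\medskip}

\begin{document}

\title{\bf Quadratic polynomials in free random variables,\\
and a characterization of the free commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a$ and $b$ be free random variables. Nica and Speicher expressed the
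$R$-transform of $i(ab-ba)$ through those of $a$ and $b$, and found that the
odd free cumulants drop out. We extend their formula to every polynomial of
degree two in any number of free variables, in particular to $ab+ba$. We then
prove that the cancellation singles out the commutator: a selfadjoint
polynomial in $a,b$, of any degree, whose distribution does not depend on the
odd cumulants (or just on the first and third ones) is a polynomial in
$i(ab-ba)$. We also find all selfadjoint quadratic forms in free identically
distributed variables for which the odd cumulants cancel. This answers, for
quadratic forms, a question of Ejsmont and Lehner.
\end{abstract}

\section{Introduction and presentation of the results}

This paper examines how far the formula for the free commutator can be
extended, and which of its features belong to the commutator alone.

For an element $a$ of a non-commutative probability space
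$(\mathcal A,\ff)$, write $\kappa_m(a)$ for its free cumulants, and put
\[
R_a(z)=\sum_{m\ge1}\kappa_m(a)z^m,\qquad
R^E_a(z)=\sum_{m\ge1}\kappa_{2m}(a)z^m .
\]
The main theorem of Nica and Speicher \cite{NS} says that, for $a$ free from
$b$,
\begin{equation}\label{ns}
R_{i(ab-ba)}(w)=2\,\bigl(R^E_a\bstar R^E_b\bstar Zeta\bigr)(w^2),
\end{equation}
where $\bstar$ is the convolution over non-crossing partitions and
$Zeta(z)=z/(1-z)$. This statement has two parts. It is a scalar formula
connecting the $R$-transforms, and it asserts that all odd cumulants cancel.

The first part leads to the anti-commutator, which was left open in \cite{NS}.
Systems of equations for it were obtained by Vasilchuk \cite{Va} and, in terms
of $2\times2$ matrices of Boolean cumulant series, by F\'evrier, Mastnak, Nica
and Szpojankowski \cite{FMNS}. Perales \cite{Pe} wrote its free cumulants, and
those of all real symmetric quadratic forms, as sums over cactus graphs.
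Arbitrary polynomials can be treated by matrix-valued fixed point equations
\cite{BMS,LS}. For quadratic polynomials in semicircular elements, Fronk,
Kr\"uger and Nemish \cite{FKN} reduced these to a scalar equation. Our first
theorem is a scalar formula for all quadratic polynomials and all
distributions.

The second part was taken up by Ejsmont and Lehner. They asked which
polynomials share the cancellation \cite[Problem 5.1]{EL1}, and proved that,
among quadratic forms in arbitrary free variables, only the sums of commutators
do \cite{EL2}. Their conjecture that cancellation forces the preservation of
free infinite divisibility has been disproved by Zhao \cite{Zh}. Theorem 1.6
below settles the case of two arbitrary free variables in every degree.
Theorem 1.8 settles the case of quadratic forms in identically distributed
variables.

\hd{1.1 Notations.} Define polynomials $h_m(u,v)$ by $h_{-1}=0$, $h_0=1$ and
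$h_m=uh_{m-1}+vh_{m-2}$. Put
\[
R_a^{[1]}(u,v)=\sum_{m\ge1}\kappa_m(a)h_{m-1}(u,v),\qquad
R_a^{[2]}(u,v)=\sum_{m\ge2}\kappa_m(a)h_{m-2}(u,v).
\]
These series describe the remainder of $R_a$ upon division by a quadratic.
Indeed, $x^2=ux+v$ implies $x^m=h_{m-1}x+vh_{m-2}$, hence
\begin{equation}\label{rem}
R_a(x)=R_a^{[1]}(u,v)\,x+v\,R_a^{[2]}(u,v).
\end{equation}
At $u=0$ they separate the odd cumulants from the even ones:
\begin{equation}\label{zero}
R_a^{[1]}(0,v)=\sum_{l\ge0}\kappa_{2l+1}(a)v^l,\qquad
v\,R_a^{[2]}(0,v)=R^E_a(v).
\end{equation}
Given $A\in M_n(\C)$ and a vector $d=(d_1,\dots,d_n)$, we write
$D=\diag(d_1,\dots,d_n)$, and let $\Phi_w(d)$ be the vector of diagonal entries
of $wA(1-wDA)^{-1}$.

\hd{1.2 Theorem.} {\em Let $a_1,\dots,a_n$ be free, and let
\[
P=\sum_{i,j}A_{ij}X_iX_j+\sum_jc_jX_j+c_0
\]
have arbitrary complex coefficients. There are unique series
$u_j,v_j\in w\C[[w]]$ $(1\le j\le n)$ such that, with
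$\alpha_j:=R^{[1]}_{a_j}(u_j,v_j)$ and $d_j:=R^{[2]}_{a_j}(u_j,v_j)$,
\begin{equation}\label{sys}
u=w\bigl(c+(A+A^T)\alpha\bigr),\qquad v=\Phi_w(d).
\end{equation}
In terms of these series,}
\begin{equation}\label{main}
R_{P(a_1,\dots,a_n)}(w)=w\,P(\alpha_1,\dots,\alpha_n)+\sum_{j=1}^nv_jd_j .
\end{equation}

For combinations of $ab$ and $ba$, the theorem says that the graphs of $R_a$
and $R_b$ are to be cut by two secant lines having a common intercept.

\hd{1.3 Corollary.} {\em Let $a,b$ be free and $s,t\in\C$. Then
\begin{equation}\label{st}
R_{sab+tba}(w)=2\eta+(s+t)\,w\,\alpha_1\alpha_2 ,
\end{equation}
where, in the notations of 1.2 with $(a_1,a_2)=(a,b)$, we have
$\eta=v_1d_1=v_2d_2$ and
\begin{equation}\label{stsys}
u_j=(s+t)\,w\,\alpha_{3-j},\qquad v_j=st\,w^2(1+\eta)\,d_{3-j}\qquad(j=1,2).
\end{equation}
In terms of the roots $x_j,x_j'$ of $x^2-u_jx-v_j$, one has}
\begin{gather*}
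R_{a_j}(x_j)=\eta+\alpha_jx_j,\qquad R_{a_j}(x'_j)=\eta+\alpha_jx'_j,\\
x_j+x_j'=(s+t)\,w\,\alpha_{3-j},\qquad
x_1x_1'x_2x_2'=st\,w^2\,\eta(1+\eta).
\end{gather*}

\hd{1.4 Examples.}
1) {\em The commutator.} For $s=i$, $t=-i$ we get $u_1=u_2=0$. So
$R_{i(ab-ba)}=2\eta$ where, by \eqref{zero},
\[
R_a^E(v_1)=R_b^E(v_2)=\eta,\qquad v_1v_2=w^2\eta(1+\eta).
\]
The map $f\mapsto f^{<-1>}(\eta)/\eta$, with $f^{<-1>}$ the inverse under
composition, turns $\bstar$ into multiplication \cite{NSF}. If $a$ and $b$ have
non-zero variances, the inverse of $R_a^E\bstar R_b^E\bstar Zeta$ therefore
takes at $\eta$ the value $v_1v_2/(\eta(1+\eta))=w^2$. This is \eqref{ns}. The
case of zero variances follows, since the coefficients on both sides are
polynomials in the cumulants.

2) {\em The product.} For $s=1$, $t=0$ we get $v_1=v_2=\eta=0$. Then
$R_a(u_1)=R_b(u_2)=R_{ab}(w)$ and $u_1u_2=wR_{ab}(w)$, which is the
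multiplicativity of Voiculescu's $S$-transform \cite{V1}.

3) {\em An anti-commutator.} Let $s=t=1$, and let $a,b$ be free Poisson, with
all cumulants equal to $\lambda>0$. Then $R^{[1]}=R^{[2]}=\lambda/(1-u-v)$, and
by symmetry $\alpha_1=\alpha_2=d_1=d_2$. Putting $y=w\alpha_1$ gives
$\eta=y^2/(1-y^2)$ and $\alpha_1(1-2y)=\lambda+\eta$. Hence
\[
R_{ab+ba}(w)=\frac{2y^2}{1-y^2}+\frac{2y^2}{w},\qquad
w=\frac{y(1-2y)(1-y^2)}{\lambda+(1-\lambda)y^2}.
\]
For $\lambda=1$, the case solved in \cite{Pe}, the series begins with
$2w+10w^2+52w^3$.

\medskip
We turn to the cancellation of odd cumulants.

\hd{1.5 Definition.} Let $P\in\C\langle X_1,\dots,X_n\rangle$. For free
$a_1,\dots,a_n$, every moment of $P(a_1,\dots,a_n)$ is a universal polynomial in
the numbers $\kappa_m(a_j)$. We say that $P$ {\em ignores} one of these
cumulants if it occurs in none of those polynomials. We use the same word for
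identically distributed $a_j$, where there is only one sequence $(\kappa_m)$.

\medskip
A selfadjoint $P$ ignores all odd cumulants exactly when, for bounded
selfadjoint free $a_j$, the spectral distribution of $P(a_1,\dots,a_n)$ is
determined by the even cumulants of the $a_j$ (Remark 2.3).

\hd{1.6 Theorem.} {\em For a selfadjoint $P\in\C\langle X,Y\rangle$, of any
degree, the following are equivalent.

i) $P$ ignores all the odd cumulants of both variables.

ii) $P$ ignores the first and the third cumulant of both variables.

iii) $P=f\bigl(i(XY-YX)\bigr)$ for a real polynomial $f$ of one variable.}

\medskip
Thus in two variables the cancellation in \eqref{ns} has no extension beyond
its obvious consequences. The first cumulants alone do not suffice in ii), as
$[X,[X,Y]]$ shows. The proof follows the third cumulant into the range where
$\ff$ is no longer positive. We show that ii) forces $\ff$ to stay positive on
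a certain space built from the initial segments of the words of $P$, and that
this is impossible unless iii) holds.

When the variables are identically distributed, as in \cite[Problem 5.1]{EL1},
further quadratic forms exhibit cancellation; the sample variance is one
\cite{EL1}. Their classification is recorded as open by Ejsmont and
H\c{e}\'cka \cite{EH}, who solve the Boolean analogue.

\hd{1.7 Definition.} Let $A\in M_n(\C)$. A partition $\sigma$ of
$\{1,\dots,n\}$ is {\em $A$-regular} if, whenever the diagonal matrix $D$ is
constant on the blocks of $\sigma$, the diagonal of $A(DA)^r$ is also constant on
these blocks, for all $r\ge0$. By Cayley--Hamilton it is enough to test $r<n$.
We write $\one_B$ for the indicator vector of a block $B$.

\hd{1.8 Theorem.} {\em Let $A$ be a Hermitian matrix. For free identically
distributed variables, the form $\sum A_{ij}X_iX_j$ ignores all odd cumulants
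if and only if there is an $A$-regular partition all of whose blocks satisfy
$(A+A^T)\one_B=0$.}

\medskip
The partition into singletons is always $A$-regular, and it gives the sums of
commutators. The opposite extreme occurs in the next example.

\hd{1.9 Application (graph Laplacians).} Take a connected simple graph on
$\{1,\dots,n\}$, and the form $\sum(X_i-X_j)^2$, summed over its edges. Here $A$
is the Laplacian, whose kernel consists of the constant vectors. So the only
candidate is the partition with one block. It is $A$-regular if and only if all
powers of $A$ have constant diagonal. Hence {\em the odd cumulants cancel if and
only if the graph is walk-regular}, meaning that the number of closed walks of
any given length is the same at all vertices.

This covers all vertex-transitive graphs; the complete graph gives the sample
variance. It excludes a regular graph in which some vertices, but not all, lie
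on a triangle. So the Boolean criterion of \cite{EH}, zero row sums and constant
diagonal, is not sufficient in the free case.

\hd{1.10 Remark.} Two cases of the classification problem are not settled here:
polynomials of higher degree in three or more variables, and polynomials other
than quadratic forms in identically distributed variables. Corollary 4.4 gives a
criterion valid for any number of variables and any degree, and Remark 4.5 shows
that new examples do appear with three variables.

\medskip
The paper proceeds as follows. Section 2 fixes the framework. Section 3 proves
Theorem 1.2 and Corollary 1.3. In Section 4 we differentiate the moments of an
arbitrary polynomial with respect to a cumulant. The resulting formula is used
in Section 5 for Theorem 1.6, and in Section 6 for Theorem 1.8.

\section{Preliminaries}

The facts recalled in 2.1 and 2.2 are standard; see \cite{NSB}.

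\hd{2.1 Free variables with prescribed cumulants.} Let
$\PP=\C\langle X_1,\dots,X_n\rangle$, with the involution fixing every $X_j$.
Given arbitrary complex numbers $\kappa_m(X_j)$, define a linear functional on
$\PP$ by $\ff(1)=1$ and
\begin{equation}\label{mc}
\ff(X_{j_1}\cdots X_{j_r})=\sum_\pi\prod_{B\in\pi}\kappa_{|B|}(X_{j(B)}).
\end{equation}
The sum runs over the non-crossing partitions $\pi$ of $\{1,\dots,r\}$ for which
the indices take a single value $j(B)$ on each block $B$. This $\ff$ is the joint
distribution of any free family with the given cumulants, so we may work in
$(\PP,\ff)$ throughout. It is a trace. Adding a scalar to $X_j$ adds it to
$\kappa_1(X_j)$ and leaves the other cumulants unchanged.

If the cumulants are real, then $\langle Q,Q'\rangle:=\ff(Q^*Q')$ is a Hermitian
form. It is positive definite on $\PP$ when the Hankel determinants of the
moments of every $X_j$ are all positive. Indeed, $1$ and the alternating products
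of non-constant orthogonal polynomials then form an orthogonal basis of vectors
of positive norm.

\hd{2.2 Resolvents.} For $P\in\PP$ and an indeterminate $\zeta=1/z$ we put
\[
\rho=(z-P)^{-1}=\sum_{r\ge0}\zeta^{r+1}P^r\in\PP[[\zeta]],\qquad
w=\ff(\rho)=\zeta+\cdots ,
\]
where $\ff$ is applied coefficientwise. Then $\C[[\zeta]]=\C[[w]]$, and the
relation between moments and cumulants reads
\begin{equation}\label{cauchy}
R_P(w)=zw-1 .
\end{equation}

\hd{2.3 Remark.} Let $P=P^*$, and suppose that for bounded selfadjoint free
variables its distribution is determined by their even cumulants. Let
$\Psi(\kappa)$ be one of its moments, viewed as a polynomial in the cumulants.
For $a$ free from $a'$, the elements $a+a'$ and $a-a'$ have the same even
cumulants. Hence $\Psi(\kappa+\kappa')=\Psi(\kappa+\check\kappa')$, where
$\check\kappa'_m=(-1)^m\kappa'_m$, whenever $\kappa$ and $\kappa'$ come from
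compactly supported probability measures.

The first $r$ cumulants of such measures fill a subset of $\R^r$ with non-empty
interior. So the identity holds for all $\kappa,\kappa'$, and taking
$\kappa'=\kappa$ shows that $\Psi$ involves no odd cumulant. The converse is
clear, and the same argument works for identically distributed variables.

\section{Proof of the quadratic formula}

We start from the usual linearization of a polynomial \cite{HT,BMS} and the
known equation for its matrix-valued Cauchy transform. The additional step is
to center the variables with respect to the functional $\ff(\,\cdot\,\rho)/w$.
This makes the Cauchy transform block diagonal. The centering was suggested by
the description of the $R$-transform through rank-one spherical integrals
\cite{GM}, which the proof does not use.

\hd{3.1 Proof of Theorem 1.2.} The right-hand sides in \eqref{sys} are power
series in $u,v,w$ divisible by $w$. So there is exactly one solution, and it is
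obtained by iteration. We now construct it from the resolvent.

With $\rho,w$ as in 2.2, define
\[
\alpha_j=\ff(X_j\rho)/w\in\C[[\zeta]],\qquad Z_j=X_j-\alpha_j,\qquad
g=c+(A+A^T)\alpha .
\]
Then $\ff(Z_j\rho)=\ff(\rho Z_j)=0$. Writing $Z$ for the column of the $Z_j$, we
have $P=P(\alpha)+g^TZ+Z^TAZ$. Formula \eqref{mc} holds for words in the $Z_j$,
with $\kappa_1(Z_j)=\kappa_1(X_j)-\alpha_j$ and $\kappa_m(Z_j)=\kappa_m(X_j)$ for
$m\ge2$. This is true for complex $\alpha_j$, and it is a polynomial identity in
them.

Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. Consider the block matrices
of size $1+n$
\[
\gamma_j=\begin{pmatrix}g_j&e_j^TA\\ e_j&0\end{pmatrix},\qquad
L=\sum_j\gamma_jZ_j,\qquad
\Lambda=\begin{pmatrix}z-P(\alpha)&0\\0&1\end{pmatrix}.
\]
Direct multiplication shows that
\[
(\Lambda-L)^{-1}=\begin{pmatrix}\rho&\rho Z^TA\\ Z\rho&1+Z\rho Z^TA\end{pmatrix}.
\]
Applying $\ff$ entrywise, we get
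\begin{equation}\label{G}
G:=\ff\bigl((\Lambda-L)^{-1}\bigr)=\begin{pmatrix}w&0\\0&H\end{pmatrix},
\qquad H=1+\ff(Z\rho Z^T)A .
\end{equation}

Every product $\gamma_i\Lambda^{-1}\gamma_j\Lambda^{-1}$ is divisible by $\zeta$.
Therefore $\Lambda G=\sum_{r\ge0}\ff\bigl((L\Lambda^{-1})^r\bigr)$, and this
series can be expanded and rearranged $\zeta$-adically. Expand it by \eqref{mc},
and sort the partitions by the block containing the first letter. If that block
consists of $m$ letters $Z_j$, the $m$ gaps following its elements are filled
independently, and each gap sums to $G$. Thus
\begin{equation}\label{dyson}
\Lambda G=1+\sum_{j=1}^n\sum_{m\ge1}\kappa_m(Z_j)\,(\gamma_jG)^m .
\end{equation}

Define $u_j=wg_j$ and $v_j=w(AH)_{jj}$. Induction on $m\ge1$ gives
\[
(\gamma_jG)^m=\begin{pmatrix}h_m&h_{m-1}\,e_j^TAH\\
wh_{m-1}\,e_j&wh_{m-2}\,e_je_j^TAH\end{pmatrix},\qquad h_m=h_m(u_j,v_j).
\]
Put $d_j=R^{[2]}_{X_j}(u_j,v_j)$, and compare blocks in \eqref{dyson}.

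The lower left block gives $\sum_m\kappa_m(Z_j)h_{m-1}=0$ for each $j$. That is,
$\alpha_j=R^{[1]}_{X_j}(u_j,v_j)$.

The lower right block gives $H=1+wDAH$. Hence $H=(1-wDA)^{-1}$ and
$v=\Phi_w(d)$, so $(u,v)$ is the solution of \eqref{sys}.

In the upper left block we use $h_m=u_jh_{m-1}+v_jh_{m-2}$ and the relation from
the lower left block. This gives $(z-P(\alpha))w=1+\sum_jv_jd_j$, which is
\eqref{main} by \eqref{cauchy}.\QED

\hd{3.2 Proof of Corollary 1.3.} Take $A_{12}=s$, $A_{21}=t$, and all other
coefficients zero. Put $\delta=st\,w^2d_1d_2$. The equation $v=\Phi_w(d)$ becomes
$v_j=st\,w^2d_{3-j}/(1-\delta)$. Hence $v_1d_1=v_2d_2=\delta/(1-\delta)=:\eta$,
and $1+\eta=1/(1-\delta)$. This gives \eqref{st} and \eqref{stsys}, and also
$v_1v_2=st\,w^2\eta(1+\eta)$. The last assertion follows from \eqref{rem}, since
$x_j+x'_j=u_j$ and $x_jx'_j=-v_j$.\QED

\section{Differentiation with respect to a cumulant}

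In this section $P\in\PP$ is arbitrary, and $X$ is one of the variables $X_j$.

\hd{4.1 Notations.} We use Voiculescu's free difference quotient and cyclic
derivative; see \cite{V3}, where the identity for $\partial\rho$ used below is a
central theme. On a word $M$, put
\[
\partial^{(m)}M=\sum_{M=M_0XM_1\cdots XM_m}M_0\otimes\cdots\otimes M_m,\qquad
\partial=\partial^{(1)},\qquad \mathcal DM=\sum_{M=M_0XM_1}M_1M_0 .
\]
A {\em presentation} of $P$ consists of polynomials $p_i,q_i,N_{ij}$
$(1\le i,j\le k)$ such that $\Tr N=0$ and
\begin{equation}\label{pres}
\begin{gathered}
\partial P=\sum_ip_i\otimes q_i,\qquad
\partial p_j=\sum_ip_i\otimes N_{ij},\\
\partial q_i=\sum_jN_{ij}\otimes q_j,\qquad
\partial N_{ij}=\sum_lN_{il}\otimes N_{lj}.
\end{gathered}
\end{equation}
We let $U_X$ be the space of all $(\id\otimes\psi)\partial P$, where $\psi$ runs
over the linear functionals on $\PP$.

\hd{4.2 Lemma.} {\em Write $\partial P=\sum_{i=1}^kp_i\otimes q_i$ with $k$
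minimal, so that the $p_i$ form a basis of $U_X$. Then $p,q$ are part of a
presentation. For every functional $\psi$, the map $(\id\otimes\psi)\partial$
preserves $U_X$, and its matrix in the basis $(p_i)$ is $\psi(N)$.}

\pf Both families are linearly independent, and
$\sum_j\partial p_j\otimes q_j=\partial^{(2)}P=\sum_ip_i\otimes\partial q_i$. So
\begin{equation}\label{second}
\partial^{(2)}P=\sum_{i,j}p_i\otimes N_{ij}\otimes q_j
\end{equation}
for unique polynomials $N_{ij}$. This gives the formulas for $\partial p_j$ and
$\partial q_i$, and the last assertion of the lemma. Computing
$\partial^{(2)}p_j$ in the same two ways gives the formula for $\partial N_{ij}$.
Finally, $(\id\otimes\psi)\partial$ lowers degrees, so $\psi(N)$ is nilpotent.
Thus $\psi(\Tr N)=0$ for every $\psi$.\QED

\hd{4.3 Proposition.} {\em Given a presentation of $P$, let $T$ be the
$k\times k$ matrix over $\C[[\zeta]]$ with entries
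$T_{ij}=\ff(N_{ij}+q_i\rho p_j)$. Put $F=\sum_{r\ge1}\ff(P^r)\zeta^r/r$. Then}
\begin{equation}\label{der}
\frac{dF}{d\kappa_m(X)}=\frac1m\Tr T^m\qquad(m\ge1).
\end{equation}

\pf Differentiating \eqref{mc} amounts to marking a block of $m$ letters $X$. The
regions cut out by that block are then partitioned independently. So for a word
$M$,
\[
\frac{d\ff(M)}{d\kappa_m(X)}
=\sum_{M=M_0X\cdots XM_m}\ff(M_mM_0)\ff(M_1)\cdots\ff(M_{m-1})
=\frac1m\,\ff^{\otimes m}\bigl(\partial^{(m-1)}\mathcal DM\bigr).
\]
The factor $1/m$ appears because any of the $m$ letters can be the one removed by
$\mathcal D$.

Let $\mathcal T_{ij}=N_{ij}+q_i\rho p_j$. Since
$\mathcal D(P^r)=r\sum_iq_iP^{r-1}p_i$ and $\Tr N=0$, we have
$\mathcal D\bigl(\sum_rP^r\zeta^r/r\bigr)=\Tr\mathcal T$. The Leibniz rule gives
$\partial\rho=\sum_l\rho p_l\otimes q_l\rho$. Together with \eqref{pres}, this
yields $\partial\mathcal T_{ij}=\sum_l\mathcal T_{il}\otimes\mathcal T_{lj}$.
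Iterating, we get
$\ff^{\otimes m}(\partial^{(m-1)}\Tr\mathcal T)=\Tr T^m$.\QED

\hd{4.4 Corollary.} {\em $P$ ignores all the odd cumulants of $X$ if and only if
it ignores those of order at most $k=\dim U_X$.}

\pf Use the presentation of Lemma 4.2, and suppose $\Tr T^m=0$ for odd $m\le k$.
Then $\det(1-xT)=\exp(-\sum_mx^m\Tr T^m/m)$ is even in $x$ modulo $x^{k+1}$.
Being a polynomial of degree at most $k$, it is even. So all odd traces
vanish.\QED

For the commutator $k=2$. Thus the cancellation in \eqref{ns} already follows
from the identity $[a+t,b]=[a,b]$ for scalars $t$.

\hd{4.5 Remark.} Let $P=\sum_{r,s}J_{rs}Z^rXZ^s$, where $J^T=-J$ and $Z$ is a
polynomial in the other variables. The presentation $p_r=Z^r$,
$q_r=\sum_sJ_{rs}Z^s$, $N=0$ gives $T=J\Gamma$, where
$\Gamma_{rs}=\ff(Z^{r+s}\rho)$ is symmetric. Transposing shows that
$\Tr T^m=(-1)^m\Tr T^m$, so $P$ ignores the odd cumulants of $X$. For example,
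let $Z=i[X_2,X_3]$. Then $i[Z,[Z,[Z,X_1]]]$ is selfadjoint and ignores the odd
cumulants of all three variables.

\section{Proof of the characterization of the commutator}

We now work in $\C\langle X,Y\rangle$ and put $C=XY-YX$. The symbol $\partial$
refers to $X$. Let $\delta_X,\delta_Y$ be the derivations obtained by
differentiating $Q(X+s,Y+t)$ at $s=t=0$.

Call $P$ {\em translation invariant} if $P(X+s,Y+t)=P$ for all scalars $s,t$. In
that case a translation carries a minimal decomposition of $\partial P$ to
another one. So $U_X$ is preserved by $\delta_X$ and $\delta_Y$, and the same
holds for $U_Y$.

An important role is played by the operator
\[
\ell=(\id\otimes\ff)\partial ,
\]
known from Voiculescu's dual systems \cite{V2}. The first lemma is the main step.

\hd{5.1 Lemma.} {\em Let $P=P^*$ ignore $\theta:=\kappa_3(Y)$. Fix real values
of all the other cumulants such that $\langle\,,\rangle$ is positive definite
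when $\theta=0$. Then for every real $\theta$ the form $\langle\,,\rangle$ is
positive definite on $U_X\cap\ker\ell$.}

\medskip
Note that both the form and $\ell$ depend on $\theta$.

\pf Take the presentation of Lemma 4.2. As $P=P^*$, the tensors $\partial P$ and
$\partial^{(2)}P$ are unchanged if we reverse the order of the factors and take
their adjoints. For $\partial P$, this means that $q_i=\sum_jJ_{ij}p_j^*$ with
$J$ Hermitian and invertible. For \eqref{second}, it means that
$(NJ)_{ij}^*=(NJ)_{ji}$. So $\ff(N)J$ is Hermitian, and hence so is
$B_\theta:=J^{-1}\ff(N)$. We have
\[
J^{-1}T=B_\theta+\zeta\,\Gamma_\theta+O(\zeta^2),\qquad
(\Gamma_\theta)_{ij}=\ff(p_i^*p_j).
\]
The basis $(p_i)$ identifies $\ker B_\theta$ with $U_X\cap\ker\ell$, and
$\Gamma_\theta$ with the form $\langle\,,\rangle$.

Let $\nu(\theta)=\dim\ker B_\theta$. Diagonalizing $B_\theta$ gives
\begin{equation}\label{order}
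\det(J^{-1}T)=\zeta^{\nu(\theta)}\,b_\theta\,
\det\bigl(\Gamma_\theta|_{\ker B_\theta}\bigr)+O(\zeta^{\nu(\theta)+1}),
\end{equation}
where $b_\theta\neq0$ is the product of the non-zero eigenvalues of $B_\theta$.

By hypothesis $F$ does not depend on $\theta$. By \eqref{der} the same holds for
all the traces $\Tr T^m$, and so for $\det T$. Let $\nu$ be the order of $\det T$
at $\zeta=0$. Then \eqref{order} shows that $\nu(\theta)\le\nu$, with equality
exactly when $\Gamma_\theta$ is non-degenerate on $\ker B_\theta$.

For small $\theta$ the matrix $\Gamma_\theta$ is positive definite, so
$\nu(\theta)=\nu$. The minors of $B_\theta$ of size $k-\nu+1$ are polynomials in
$\theta$ that vanish near $0$, so they vanish identically. Hence
$\nu(\theta)\ge\nu$, and thus $\nu(\theta)=\nu$, for every real $\theta$.

Consequently $\ker B_\theta$ has constant dimension and varies continuously, and
$\Gamma_\theta$ is always non-degenerate on it. The signature is then constant,
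and at $\theta=0$ the form is positive definite.\QED

\hd{5.2 Lemma.} {\em Let $P=P^*$ be translation invariant and ignore
$\kappa_3(Y)$. Then $U_X$ contains no element $f(C)Y^d$ with $f\ne0$ and
$d\ge2$.}

\pf Suppose it does, with $f(x)=\sum f_jx^j$ monic of degree $e$. We will
contradict Lemma 5.1.

{\em The distribution of $Y$.} Take $R_Y(x)=x^2+\theta x^3$, which is
semicircular for $\theta=0$. The first six moments of $Y$ are
$0,\,1,\,\theta,\,2,\,5\theta,\,5+3\theta^2$. The polynomials of degree at most
two in $Y$ that are orthogonal to $1$ and $Y$ are the multiples of
$\chi=Y^2-\theta Y-1$. One computes
\begin{equation}\label{neg}
\ff(\chi^2)=1-\theta^2,\qquad \ff(Y^2\chi^2)=2-3\theta^2 .
\end{equation}
We take $\theta=2$, so that both numbers are negative.

Applying $\delta_Y$ repeatedly shows that $f(C),\,f(C)Y,\,f(C)Y^2\in U_X$. If
$e=0$, then $\chi\in U_X\cap\ker\ell$, and Lemma 5.1 is contradicted with $X$
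semicircular. From now on let $e\ge1$. Give the cumulants of $X$ of order less
than $2e$ their standard semicircular values. The others will be chosen at the
end.

{\em An element of $U_X\cap\ker\ell$.} Since $\partial C=1\otimes Y-Y\otimes1$,
\[
\partial f(C)=\sum_{i<e}\bigl(C^i\otimes Yg_i(C)-C^iY\otimes g_i(C)\bigr),
\qquad g_i(x)=\sum_{j>i}f_jx^{j-i-1}.
\]
The right factors have distinct degrees, so they are linearly independent. By
Lemma 4.2, $U_X$ therefore contains $V'=\spn\{C^i,\,C^iY: i<e\}$. So it contains
\[
V=V'+\spn\{f(C),\,f(C)Y,\,f(C)Y^2\}.
\]
We have $\dim V=2e+3$, $\dim V'=2e$ and $\ell V\subset V'$. Hence there is an
$S\in V\cap\ker\ell$ outside $\spn\{1,Y\}$. The restriction of $\ell$ to $V$
involves only cumulants of $X$ of order less than $e$, so $S$ does not depend on
the cumulants still to be chosen.

The part of $S$ of highest degree in $X$ is $C^jq(Y)$, where $1\le j\le e$,
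$q\ne0$ and $\deg q\le2$. Moreover $\deg q\le1$ if $j<e$.

Let $Y$ act on $\C[Y]$ by multiplication, and let $E$ be the rank-one operator
$g\mapsto\ff(g)1$. For $Q$ homogeneous of degree $j$ in $X$ we have
$\ell^jQ=Q(E,Y)1$, because both sides send $Y^{i_0}XY^{i_1}\cdots XY^{i_j}$ to
$Y^{i_0}\ff(Y^{i_1})\cdots\ff(Y^{i_j})$. Terms of lower degree in $X$ are
annihilated by $\ell^j$. So $K^jq=0$, where
\[
K=EY-YE,\qquad Kg=\ff(Yg)-\ff(g)Y .
\]
Now $K1=-Y$ and $KY=1$, so $K$ is invertible on its range. It follows that
$Kq=0$. Thus $q$ is a multiple of $\chi$, and $j=e$. We normalize $q=\chi$.

{\em The sign of $\ff(S^*S)$.} The part of $S^*S$ of highest degree in $X$ is
$\chi(-C^2)^e\chi$, of degree $2e$. For a word
$M=Y^{i_0}XY^{i_1}\cdots XY^{i_{2e}}$, the coefficient of $\kappa_{2e}(X)$ in
$\ff(M)$ is
\[
\ff(Y^{i_{2e}+i_0})\,\ff(Y^{i_1})\cdots\ff(Y^{i_{2e-1}})=\Tr M(E,Y).
\]
The operator $-K^2=E+YEY$ is idempotent. So the coefficient of $\kappa_{2e}(X)$
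in $\ff(S^*S)$ is
\[
\Tr\bigl(\chi(E+YEY)\chi\bigr)=\ff(\chi^2)+\ff(Y^2\chi^2)=-13,
\]
by \eqref{neg}. The remaining terms of $\ff(S^*S)$ involve only cumulants which
are already fixed. Hence $\ff(S^*S)<0$ once $\kappa_{2e}(X)$ is large.

Let $\Delta_r=\det[\ff(X^{i+j})]_{0\le i,j\le r}$. Then $\Delta_r$ equals
$\kappa_{2r}(X)\Delta_{r-1}$ plus terms in lower cumulants. Set the odd cumulants
of $X$ equal to zero, and choose $\kappa_{2e}(X),\kappa_{2e+2}(X),\dots$
successively large. Then $\ff(S^*S)<0$ and all $\Delta_r>0$. By 2.1 the form
$\langle\,,\rangle$ is positive definite at $\theta=0$, so Lemma 5.1 is
contradicted at $\theta=2$.\QED

It remains to see that an element of this forbidden kind always exists when
$P\notin\C[C]$. This is a statement about words.

\hd{5.3 Notations.} The {\em height} of a word is its number of $Y$'s minus its
number of $X$'s. A polynomial {\em has height $h$} if all its words do. A word is
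{\em paired} if it is a (possibly empty) product of factors $XY$ and $YX$. A
polynomial is paired if all its words are.

A word has a {\em peak} if it can be written $M'XM''$ with $M'$ of height at
least $2$. It has a {\em valley} if it can be written $M'YM''$ with $M'$ of
height at most $-2$. A word with neither has the form $M_0Y^r$ or $M_0X^r$, with
$M_0$ paired and $r\ge0$. To see this, take for $M_0$ its longest paired initial
segment.

For a polynomial $Q$ and a word $M$, let $Q/M$ be obtained by keeping the terms
of $Q$ which end in $M$ and deleting that ending. Then $U_X$ is spanned by the
$P/(XM)$, and $U_Y$ by the $P/(YM)$. It follows that
\begin{equation}\label{closed}
Q\in U_X\quad\Longrightarrow\quad Q/(XM)\in U_X\ \mbox{ and }\ Q/(YM)\in U_Y .
\end{equation}

\hd{5.4 Lemma.} {\em If $Q$ is paired and $\delta_XQ=0$, then $Q\in\C[C]$.}

\pf We use induction on the degree. Write $Q=c+Q_1C+Q_2XY$, with $c\in\C$ and
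with $Q_1,Q_2$ paired of smaller degree. Then
$0=(\delta_XQ_1)C+\delta_X(Q_2X)\,Y$. The words ending in $X$ give
$\delta_XQ_1=0$, so $Q_1\in\C[C]$. It follows that $\delta_X(Q_2X)=0$, which says
that $Q_2(X+s,Y)(X+s)$ does not depend on $s$. Its degree in $s$ is positive
unless $Q_2=0$.\QED

\hd{5.5 Lemma.} {\em Let $P\notin\C[C]$ be translation invariant, with all its
words of the same height. Then there are $f\ne0$ and $d\ge2$ such that
$f(C)Y^d\in U_X$ or $f(C)X^d\in U_Y$.}

\pf Suppose first that no word of $P$ has a peak or a valley. Then $P=P_0Y^r$ or
$P=P_0X^r$, with $P_0$ paired. Translation invariance forces $r=0$, as at the end
of the previous proof. Lemma 5.4 then gives $P\in\C[C]$, which is excluded.

So some word of $P$ has a peak or a valley. Hence $U_X$ contains a non-zero
polynomial having a height $\ge2$, or $U_Y$ contains a non-zero polynomial having
a height $\le-2$. Define the {\em weight} of a polynomial of the first kind to be
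its degree in $X$, and that of one of the second kind to be its degree in $Y$.
Among both kinds, choose $Q$ of least weight $e$. By symmetry we may assume that
$Q\in U_X$, with height $d\ge2$.

If a word of $Q$ had a peak $M'XM''$, then by \eqref{closed} the polynomial
$Q/(XM'')$ would be of the first kind, with weight less than $e$.

If a word of $Q$ had a valley $M'YM''$, then $Q/(YM'')$ would be of the second
kind. Its words contain at most $e$ letters $X$, hence at most $e-2$ letters $Y$.
So again the weight would be less than $e$.

Both are impossible, and therefore $Q=Q_0Y^d$ with $Q_0$ paired. Finally
$\delta_XQ=(\delta_XQ_0)Y^d$ lies in $U_X$. If non-zero, it would have height
$d+1$ and weight less than $e$. So $\delta_XQ_0=0$, and $Q_0\in\C[C]$ by
Lemma 5.4.\QED

\hd{5.6 Proof of Theorem 1.6.} The implication iii) $\Rightarrow$ i) follows from
\eqref{ns}, and i) $\Rightarrow$ ii) is trivial. Assume ii).

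Take $X,Y$ semicircular. Since $P$ ignores the first cumulants, the norm of
$P(X+s,Y+t)$ for $\langle\,,\rangle$ does not depend on $(s,t)\in\R^2$. A bounded
polynomial map is constant, so $P$ is translation invariant.

We may assume $P\neq0$. Write $P=\sum_hP_h$, where $P_h$ has height $h$. Every
$P_h$ is selfadjoint. Every $P_h$ is also translation invariant, because
$\delta_X$ raises heights by one and $\delta_Y$ lowers them by one.

Let $h$ be the largest or the smallest height that occurs. Then $\ff(P_h^r)$ is
the coefficient of $\lambda^{rh}$ in
$\ff\bigl(P(\lambda^{-1}X,\lambda Y)^r\bigr)$. The latter is $\ff(P^r)$ with
rescaled cumulants, so $P_h$ ignores $\kappa_3(X)$ and $\kappa_3(Y)$. Lemma 5.5,
Lemma 5.2, and Lemma 5.2 with $X$ and $Y$ exchanged now give $P_h\in\C[C]$. In
particular $h=0$.

Both extreme heights being zero, $P=P_0\in\C[C]$. As $P$ and $iC$ are
selfadjoint, $P$ is a real polynomial in $iC$.\QED

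\section{Quadratic forms in identically distributed variables}

Let $P=\sum A_{ij}X_iX_j$ with $A$ Hermitian, and let all the $X_j$ have the same
cumulants $\kappa_m$. The matrix $\Sigma=A+A^T$ is real and symmetric.

\hd{6.1 Notations.} Put $f(y)=R^{[2]}(0,y)=\sum_{l\ge0}\kappa_{2l+2}y^l$.
Functions of one variable will be applied to vectors coordinatewise. Let $v^f$ be
the unique solution in $(w\C[[w]])^n$ of
\begin{equation}\label{even}
v=\Phi_w(f(v)).
\end{equation}
Its coefficients are polynomials in the even cumulants. By \eqref{zero} and the
uniqueness in Theorem 1.2, the solution of \eqref{sys} is $(u,v)=(0,v^f)$
whenever
\begin{equation}\label{cond}
\Sigma\alpha=0\qquad\mbox{for}\qquad
\alpha=\sum_{l\ge0}\kappa_{2l+1}(v^f)^l .
\end{equation}
In that case $P(\alpha)=\frac12\alpha^T\Sigma\alpha=0$, and \eqref{main} becomes
\begin{equation}\label{evenR}
R_P(w)=\sum_jv^f_j\,f(v^f_j).
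\end{equation}

\hd{6.2 Lemma.} {\em Suppose that $P$ ignores the odd cumulants, and that
$f(0)\ne0$. Then $\Sigma\one_B=0$ for every level set $B$ of the map
$j\mapsto v^f_j\in\C[[w]]$.}

\pf With respect to $X_j$, the form $P$ has the presentation
\[
p=\Bigl(1,\ \sum_iA_{ij}X_i\Bigr),\qquad q=\Bigl(\sum_iA_{ji}X_i,\ 1\Bigr),
\qquad N=\begin{pmatrix}0&A_{jj}\\0&0\end{pmatrix}.
\]
In the notations of 3.1, and by \eqref{G}, the matrix of Proposition 4.3 is
\[
T_j=\begin{pmatrix}w(A\alpha)_j&w(A\alpha)_j(A^T\alpha)_j+(AH)_{jj}\\
w&w(A^T\alpha)_j\end{pmatrix}.
\]
It has trace $u_j$ and determinant $-v_j$. So $\Tr T_j^{2l+1}$ is a polynomial in
$u_j,v_j$, congruent to $(2l+1)u_jv_j^l$ modulo $u_j^3$. The hypothesis,
\eqref{der} and the chain rule give
\begin{equation}\label{sum}
\sum_j\Tr T_j^{2l+1}=0\qquad(l\ge0)
\end{equation}
for all values of the cumulants. We view this as an identity between series in
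$w$, whose coefficients are polynomials in the cumulants.

Let a dot denote the derivative with respect to $\kappa_{2r+1}$, taken at the
point where all odd cumulants vanish. At that point $u=\alpha=0$ and $v=v^f$. So
\eqref{sum} gives $(v^l)^T\dot u=0$. Since $R^{[1]}(0,\cdot)$ vanishes
identically there, \eqref{sys} gives
\[
\dot u=w\Sigma\dot\alpha,\qquad \dot\alpha=v^r+\Theta\dot u,
\]
where $\Theta$ is diagonal, with entries
$\frac{\partial R^{[1]}}{\partial u}(0,v_j)=\kappa_2+O(w)$. Therefore
\[
(v^l)^T\,\Sigma\,(1-w\Theta\Sigma)^{-1}\,v^r=0\qquad(l,r\ge0).
\]
By Lagrange interpolation over the field $\C((w))$, the vector $\one_B$ is a
linear combination of the $v^l$. Hence
$\one_B^T\Sigma(1-w\Theta\Sigma)^{-1}\one_B=0$. The coefficient of $w$ in this
series is $\kappa_2\|\Sigma\one_B\|^2$, and $\kappa_2=f(0)\neq0$.\QED

\hd{6.3 Proof of Theorem 1.8.} Suppose first that $\sigma$ is $A$-regular and that
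$\Sigma\one_B=0$ for its blocks. Regularity is a family of polynomial identities
in the block values of $D$, so it remains valid for values in $\C[[w]]$. Solving
\eqref{even} by iteration from $v=0$, we see that $v^f$ is constant on the blocks
of $\sigma$. So \eqref{cond} holds for all values of the cumulants, and
\eqref{evenR} shows that $P$ ignores the odd ones.

Conversely, suppose that $P$ ignores the odd cumulants. Define a partition
$\sigma$ by putting $i$ and $j$ in the same block if $v_i^f=v_j^f$ for every
polynomial $f$. There is a polynomial $f_0$, with $f_0(0)\ne0$, such that the
level sets of $v^{f_0}$ are exactly the blocks of $\sigma$. Indeed, this only
requires finitely many non-zero polynomials in the coefficients of $f_0$ not to
vanish. By Lemma 6.2, all blocks of $\sigma$ satisfy $\Sigma\one_B=0$.

It remains to prove that $\sigma$ is $A$-regular. Let $b$ be its number of
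blocks, and let $\mathcal E\subset\C^n$ be the $b$-dimensional space of vectors
constant on the blocks. Take $f=f_0+g$ with $\deg g<b$. By the implicit function
theorem, $v^f(w)$ converges and is holomorphic in $(w,g)$ near $(0,0)$. Its values
lie in $\mathcal E$, and its $b$ block values are distinct on some non-empty open
set $\Omega$ of pairs $(w,g)$. Consider the holomorphic map
\[
\Omega\to\C\times\mathcal E,\qquad (w,g)\mapsto(w,d),\qquad d=f(v^f(w)).
\]
It is injective: $(w,d)$ determines $v^f(w)=\Phi_w(d)$, and then determines $g$ by
interpolation. Its source and target both have dimension $b+1$, so its image is
open.

On this image the rational function $(w,d)\mapsto\Phi_w(d)$ takes values in
$\mathcal E$. It therefore does so wherever it is defined on
$\C\times\mathcal E$. Expanding in powers of $w$, we find that the diagonal of
$A(DA)^r$ lies in $\mathcal E$ for all $d\in\mathcal E$ and $r\ge0$.\QED

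\end{document}
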